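\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\qcv}{q_{\mathrm{cv}}}
\newcommand{\qsum}{q_{\mathrm{sum}}}
\newcommand{\qmon}{q_{\mathrm{mon}}}
\newcommand{\one}{\mathbf{1}}

\title{Choosing the Test Post Hoc in Permutation-Based Closed Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutation-based closed testing bounds the number of false discoveries in all subsets of $m$ hypotheses at once. The subset may be picked after seeing the data, but the local test may not, although it largely determines the power. We find the price of picking the test post hoc as well, in finite samples and under arbitrary dependence. Suppose that marginal p-values above $\tau$ are truncated, and that for each subset the analyst reports the best bound that full closed testing at level $\alpha$ can give with any test in a family. Up to rounding and an arbitrarily small slack, these bounds must be multiplied by $1$ for critical vectors, by $4/3$ for sum tests, and by $2$ for all symmetric monotone tests. They then hold simultaneously, with error probability of order $(\alpha+\tau)\log m$. The three factors are optimal, and so is this order. The proof gives one polynomial-time procedure that matches all of these closed testing procedures, up to the same factors, on every data set and every subset. Its main ingredient is that marginally significant features can be left out of the permutation distribution.
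\end{abstract}

\section{Introduction}\label{intro}
A brain imaging or gene expression study tests thousands of hypotheses, but its conclusions usually concern sets of them, such as a cluster of voxels or a pathway. A useful summary of such a set is a confidence bound for its true discovery proportion (TDP). Closed testing \citep{marcus} turns any global test into bounds of this kind that hold for all sets together, so that the sets can be selected from the data \citep{gw,gs}. When the test is calibrated by permutations, the bounds also adjust to the unknown dependence between features.

This freedom does not extend to the test. Some methods compare ordered statistics with a critical vector \citep{meinshausen,hsg,bnr,andreella}. Others add up contributions of the features, and \citet{vfg} developed permutation-based closed testing for these sum tests. Both families are infinite. Which member works well depends on the signal, on the dependence and on the set of interest, none of which is known in advance.

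\citet{vfg} leave three related difficulties. The statistic and its truncation have to be fixed before the analysis. A comparison of sum tests with critical vectors appears to require both a best member of each family and a loss function over all subsets. Finally, full closed testing may take exponential time. For this last reason, \citet{kr} point out that it is unclear which simultaneous bounds can be improved by efficiently computable ones. All three difficulties would disappear if one fast procedure were nearly as good as every other, for all data and all subsets.

We construct such a procedure for truncated statistics, and determine how close it can come. The benchmark is an analyst who runs full closed testing with every test in a family and keeps, separately for each subset, the smallest bound on the number of false discoveries. This benchmark is not valid. We show that it becomes valid after multiplying the bound by a constant and the level by a logarithm. The best constant is $1$ for critical vectors, $4/3$ for sum tests and $2$ for all symmetric monotone tests. Below these constants the error probability can be one, however small the nominal level. The logarithm and the truncation cannot be avoided either. The only distributional assumption is the usual invariance of the true hypotheses.

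Section \ref{related} reviews earlier work. Sections \ref{perm} and \ref{local} fix the setting, and Section \ref{tdg} states the main result. Section \ref{screening} introduces screening, on which the two shortcuts of Sections \ref{shortcut} and \ref{paired} are built. Section \ref{optimality} gives the matching lower bounds, and Section \ref{comparison} compares the families. Algorithms and all proofs are in the appendix.

\section{Related work}\label{related}
\citet{ghs} proved that every procedure with true discovery guarantee is matched or improved by closed testing, which makes closed testing the natural benchmark. Their result does not say which local test to use. Fast versions of closed testing exist for particular tests, including sums with worst-case critical values \citep{tian}, permutation sum tests \citep{vfg} and lexicographic maxT tests \citep{corradini}. In each case the test is given. On the side of power, \citet{mmb} showed that the maxT method of \citet{wy} asymptotically attains the single-step oracle threshold under block dependence and sparsity.

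Several methods let the data influence the test. A list of tests can be combined by calibrating their smallest permutation p-value \citep{yu,ps}. \citet{meinshausen} builds critical vectors from permutation quantiles, \citet{notip} learn them from training data, and \citet{hemerik} obtains certain data-dependent shapes under a conditional invariance assumption. To our knowledge, none of these methods has been shown to compete with closed testing over an entire nonparametric family of tests, and the price of doing so was not known.

Our construction uses several existing ideas. Permutation quantiles of the $j$-th largest statistic appear in \citet{korn} and \citet{rw}. The formula that turns such thresholds into bounds for all subsets is the interpolation of \citet{bnr}; see also \citet{tran}. Large p-values stand in for the true hypotheses in \citet{storey}, and \citet{br} adapt to the number of true hypotheses under arbitrary dependence through Markov's inequality. \citet{xie} proposed permuting only the non-significant genes when estimating the false discovery rate. Lemma \ref{L:screen} gives a finite-sample error bound for a device of this type. Its proof counts pairs in a tournament, as does the analysis of the jackknife+ \citep{barber}. Lemma \ref{L:triple} uses a standard pigeonhole argument in the style of \citet{es}.

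\section{Permutation testing}\label{perm}
Let $M=\{1,\ldots,m\}$, with $m\geq 2$, index the hypotheses, and let $N\subseteq M$ be the unknown set of true ones. The input is a $B\times m$ matrix of statistics $t_i^b\geq 0$, where large values are evidence against $H_i$. Row $1$ is computed on the observed data, and we write $t_i=t_i^1$. The other rows are computed on transformed data. For $V\subseteq M$, let $t_V^b=(t_i^b:i\in V)$. We denote its $j$-th largest entry by $t^b_{V,(j)}$, which is zero if $j>|V|$. Fix a nominal level $\alpha\in[1/B,1)$ and put $\omega=\lfloor\alpha B\rfloor$.

\begin{assumption}\label{A:inv}
The distribution of the submatrix $(t_i^b: b\leq B,\ i\in N)$ is invariant under a transitive group of permutations of its rows.
\end{assumption}

This is the standard condition in matrix form. Suppose that $t_i^b=T_i(\pi_bX_i)$, with $\pi_1$ the identity, and that $X_N\overset{d}{=}\pi X_N$ for every $\pi$ in a finite group. If the $\pi_b$ list the group, replacing $X$ by $\pi X$ permutes the rows, and these permutations are transitive. If $\pi_2,\ldots,\pi_B$ are independent uniform draws, replacing $X$ by $\pi X$ with $\pi$ uniform shows that the rows of the submatrix are exchangeable \citep{hg}. The dependence between columns is unrestricted, as is the distribution of the columns outside $N$.

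\begin{assumption}\label{A:trunc}
For a fixed $\tau\in(0,1]$, each column has at most $\tau B$ positive entries.
\end{assumption}

Assumption \ref{A:trunc} is enforced by the analyst. Define the marginal p-value of an entry as the proportion of entries in its column that are at least as large, and replace the entry by zero if this p-value exceeds $\tau$. This preserves Assumption \ref{A:inv}. Truncation is common in practice. \citet{vfg} truncate in both of their applications, and their simulations favour it unless the signal is very dense. Any further truncation at a common threshold is part of the choice of the test below.

We use Assumption \ref{A:inv} only through the following fact.

\begin{lemma}\label{L:count}
Let $D$ be a set of rows determined by the columns in $N$, in such a way that relabelling the rows relabels $D$ accordingly. If $|D|\leq pB$ always, then $P(1\in D)\leq p$.
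\end{lemma}

Table \ref{toy} contains a toy example that we follow through the paper. It has $m=12$, $B=3$ and $\alpha=\tau=1/3$, so that $\omega=1$. The set of interest is $S=\{1,2,3,4\}$.

\begin{table}[ht]
\centering
\caption{\label{toy}Toy example: truncated statistics.}
\begin{tabular}{l cccc cccc cccc}
\toprule
hypothesis & 1&2&3&4&5&6&7&8&9&10&11&12\\
\midrule
row 1 (observed) & 5&5&2&2&0&0&0&0&0&0&0&0\\
row 2 & 0&0&0&0&6&6&1&1&0&0&0&0\\
row 3 & 0&0&0&0&0&0&0&0&4&4&3&3\\
\bottomrule
\end{tabular}
\end{table}

\section{Local tests}\label{local}
A statistic $F$ \emph{rejects} $V\subseteq M$ if at most $\omega$ rows $b$, the first one included, satisfy $F(t_V^b)\geq F(t_V^1)$. This is the usual permutation test at level $\alpha$. Thus $V$ is not rejected as soon as $\omega$ other rows reach the observed value. The empty set is never rejected. We consider three families of statistics.

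\emph{Critical vectors} have $F(x)=\one\{x_{(j)}>\gamma_j\text{ for some }j\}$, for arbitrary thresholds $\gamma_j$. Any rejection by a permutation version of the Simes, higher criticism or maxT test is a rejection by a critical vector.

\emph{Sum tests} have $F(x)=\sum_i f(x_i)$, for an arbitrary nondecreasing $f$. They include the truncated versions of Fisher's combination, of the Cauchy combination and of all generalized means of p-values.

\emph{Monotone tests} have any $F$ that is symmetric in its arguments and nondecreasing in each of them. This family contains the other two, as well as rank truncated products and minimum p-value combinations of its own members.

Weights that are fixed in advance can be absorbed into the matrix. Weights chosen post hoc have to be excluded. By putting all the weight on one feature, closed testing would reject any hypothesis with marginal p-value at most $\alpha$.

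\section{True discovery guarantee}\label{tdg}
A random function $\hat q$ on the subsets of $M$ has \emph{true discovery guarantee at level} $\alpha_0$ if
\[P\big(|S\cap N|\leq\hat q(S)\text{ for all }S\subseteq M\big)\geq 1-\alpha_0 .\]
Then $1-\hat q(S)/|S|$ is a simultaneous lower confidence bound for the TDP. With local tests fixed in advance, closed testing gives the bound
\[q(S)=\max\{|V\cap S|: V\subseteq M\text{ is not rejected}\},\]
which has this guarantee at level $\alpha$ \citep{gw,gs}.

To describe a post-hoc choice, we define the \emph{envelope} of a family as
\[\max\{|V\cap S|: V\subseteq M\text{ is not rejected by any statistic in the family}\}.\]
We denote the envelopes of the three families by $\qcv(S)$, $\qsum(S)$ and $\qmon(S)$. No closed testing bound built from a family is smaller than its envelope, even if the tests depend on the data, on $S$ and on $V$. If a critical vector rejects $V$ because $t^1_{V,(j)}>\gamma_j$, then so does the sum test with $f(x)=\one\{x>\gamma_j\}$. Hence $\qmon\leq\qsum\leq\qcv$.

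In the toy example, any critical vector crossed by row 1 is crossed by another row, so $\qcv(S)=4$. For $f(x)=\one\{x\geq2\}+\one\{x\geq5\}$, the observed sum over $S$ is $6$, while rows 2 and 3 sum to $4$. Therefore $\qsum(S)\leq3$. Only row 1 has three entries of at least 2 together with an entry of at least 5, and so $\qmon(S)\leq2$. We will see that both inequalities are equalities.

Our main result is that the ratios $1$, $4/3$ and $2$ in this example are essentially the worst that a post-hoc choice can produce.

\begin{theorem}\label{T:main}
For every $\varepsilon>0$ there are a constant $C_\varepsilon$, depending only on $\varepsilon$, and a procedure $\hat q$ with the following properties.
\begin{enumerate}
\item[(i)] For every matrix and every $S\subseteq M$,
\[\hat q(S)\leq\min\Big\{(1+\varepsilon)\,\qcv(S),\ \ \big(\tfrac43+\varepsilon\big)\,\qsum(S)+1,\ \ (2+\varepsilon)\,\qmon(S)\Big\}.\]
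\item[(ii)] Under Assumptions \ref{A:inv} and \ref{A:trunc}, $\hat q$ has true discovery guarantee at level $C_\varepsilon(\alpha+\tau)\log m$.
\item[(iii)] Each value $\hat q(S)$ can be computed in time polynomial in $m$ and $B$.
\end{enumerate}
\end{theorem}

The theorem can be read in two ways. First, the right-hand side of (i) has true discovery guarantee. An analyst may thus try any number of tests and report the best outcome for each subset, after applying the stated corrections. Second, trying them is unnecessary, since $\hat q$ is always at least as good as the corrected outcome. For a target level $\alpha_0$ one can take $\alpha=\tau=\alpha_0/(2C_\varepsilon\log m)$.

\section{Screening}\label{screening}
Closed testing gains power over single-step methods by removing false hypotheses from the permutation distribution. Different tests remove different hypotheses. To compete with all tests together, we remove every feature that could count as evidence for any of them. Let
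\[U=\{i\in M: t_i=0\}\]
be the set of features that are not marginally significant. For $j\geq1$, let $c_j$ be the $\omega$-th largest of the values $t^b_{U,(j)}$, $b=2,\ldots,B$. Then $c_1\geq c_2\geq\cdots\geq0$. In the toy example $U=\{5,\ldots,12\}$, and the thresholds are $6,6,3,3,0,\ldots$

The set $U$ is obtained without any multiplicity correction, so it typically misses many true hypotheses. It also misses every true hypothesis that could become a false discovery. Still, the thresholds $c_j$ are nearly valid.

\begin{lemma}\label{L:screen}
Let $1\leq j\leq K$ be integers and $\tau'=\tau K/(K-j+1)$. Under Assumptions \ref{A:inv} and \ref{A:trunc},
\[P\big(t_i>c_j\text{ for at least $K$ indices }i\in N\big)\leq\alpha+\tau'+\sqrt{2\alpha\tau'} .\]
\end{lemma}

The reason is that each column is positive in few rows. Hence few rows, if observed, would remove a sizeable part of the largest entries of a given other row.

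\section{Shortcut}\label{shortcut}
We interpolate the screened thresholds by setting
\[q_1(S)=\min_{1\leq j\leq m}\Big(|\{i\in S:t_i\leq c_j\}|+j-1\Big).\]
This single quantity bounds all three envelopes from below.

\begin{prop}\label{P:short}
For every matrix and every $S\subseteq M$,
\[\qcv(S)\geq q_1(S),\qquad \qsum(S)\geq\big\lfloor(1-1/e)\,q_1(S)\big\rfloor,\qquad \qmon(S)\geq q_1(S)/2 .\]
\end{prop}

In the toy example $q_1(S)=4$, which confirms that $\qmon(S)=2$.

A first consequence concerns the familywise error rate, for which no logarithm is needed. Reject $H_i$ when $t_i>c_1$. By Lemma \ref{L:screen} with $j=K=1$, the familywise error rate is at most $\alpha+\tau+\sqrt{2\alpha\tau}$. This equals $0.061$ for $\alpha=0.05$ and $\tau=0.001$. By Proposition \ref{P:short} with $S=\{i\}$, this rule rejects every $H_i$ that closed testing at level $\alpha$ can reject, on the same matrix, with any monotone tests.

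To obtain a valid procedure for all subsets, we keep a geometric grid of ranks and leave some room for the screening. Given $\varepsilon>0$, let
\begin{equation}\label{grid}
j_1=1,\qquad j_{l+1}=\lfloor(1+\varepsilon)j_l\rfloor+1,\qquad L=\min\{l:j_l\geq m\}\leq 2+\frac{\log m}{\log(1+\varepsilon)} ,
\end{equation}
and define
\[\hat q_1(S)=\min_{l\leq L}\Big(|\{i\in S:t_i\leq c_{j_l}\}|+\lfloor(1+\varepsilon)(j_l-1)\rfloor\Big).\]

\begin{theorem}\label{T:short}
For every matrix, $\hat q_1\leq(1+\varepsilon)^2q_1$. Under Assumptions \ref{A:inv} and \ref{A:trunc}, $\hat q_1$ has true discovery guarantee at level $L\,(\alpha+\tau_\varepsilon+\sqrt{2\alpha\tau_\varepsilon})$, where $\tau_\varepsilon=(1+1/\varepsilon)\tau$.
\end{theorem}

The procedure only requires sorting the rows. For small $\varepsilon$ it approaches the factors $1$ and $2$ of Theorem \ref{T:main}. For sum tests it approaches $e/(e-1)\approx1.58$, which we improve next.

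\section{Paired shortcut}\label{paired}
A sum test is linear in the exceedance counts
\[n_V^b(x)=|\{i\in V:t_i^b>x\}|\qquad(x\geq0).\]
Consequently, if a weighted average of two rows has larger counts than the observed row, no sum test can rank the observed row above both of them.

For $k\leq|S|$, let $W_k\subseteq S$ contain the indices of the $k$ smallest observed statistics in $S$. We say that two distinct rows $b,b'\neq1$ \emph{cover} $W_k$ if, for some $\lambda\in[0,1]$,
\begin{equation}\label{cover}
\lambda\,n_U^b(x)+(1-\lambda)\,n_U^{b'}(x)\geq n_{W_k}^1(x)\qquad\text{for all }x\geq0 .
\end{equation}
Let $q_2(S)$ be the largest $k$ such that $W_k$ is covered by $\omega$ disjoint pairs of rows, or zero if there is no such $k$.

\begin{prop}\label{P:paired}
For every matrix and every $S\subseteq M$, $\qsum(S)\geq q_2(S)$.
\end{prop}

In the toy example, rows 2 and 3 cover the values $5,2,2$ with $\lambda=1/2$. Hence $\qsum(S)=3$. The next lemma shows that covering three quarters of some row is possible in any large collection of rows.

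\begin{lemma}\label{L:triple}
Let $R(r)=2^{2^{(r+1)^2}}$. Let $G_1,\ldots,G_n:[0,\infty)\to\{0,\ldots,r\}$ be nonincreasing functions, with $n>R(r)$. Then there are distinct indices $a,b,b'$ and $\lambda\in[0,1]$ such that
\[\lambda G_b+(1-\lambda)G_{b'}\geq G_a-r/4 .\]
\end{lemma}

Together with screening, this limits the number of rows that can each look extreme to a sum test of their own.

\begin{theorem}\label{T:paired}
Let $\varepsilon\in(0,1/5)$, and let $L$ be as in \eqref{grid}. Under Assumptions \ref{A:inv} and \ref{A:trunc},
\[\hat q_2(S)=\frac{4\,q_2(S)}{3(1-5\varepsilon)}+1\]
has true discovery guarantee at level $L\,R(\lfloor1/\varepsilon\rfloor)\,(4\alpha+2\tau/\varepsilon)$.
\end{theorem}

The procedure of Theorem \ref{T:main} is the minimum of $\hat q_1$ and $\hat q_2$.

\section{Optimality}\label{optimality}
We now show that no procedure, whatever its computational cost, improves on the factors or on the order of the level in Theorem \ref{T:main}. By a \emph{complete null distribution} we mean a value of $B\geq1/\alpha$ and a distribution of the matrix that satisfies Assumptions \ref{A:inv} and \ref{A:trunc} with $N=M$. Under such a distribution, any bound smaller than $|S|$ is an error.

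\begin{theorem}\label{T:factor}
Let $\alpha\in(0,1)$ and $\tau\in(0,1]$. Let $K$ be a positive multiple of $4$, and $m\geq K\lceil1/\tau\rceil$. There is a complete null distribution under which, with probability one, some set $S$ of size $K$ has
\[\qsum(S)\leq 3K/4\qquad\text{and}\qquad\qmon(S)\leq K/2 .\]
\end{theorem}

Suppose that a procedure always stays below $\kappa\,\qsum$ plus a constant, with $\kappa<4/3$, or below $\kappa\,\qmon$ plus a constant, with $\kappa<2$. Taking $K$ large, we see that it errs with probability one. Lowering $\alpha$ does not help. The factor $1$ for critical vectors is also optimal, as the zero matrix shows.

One might hope to remove the logarithm or the truncation by accepting a larger constant factor. This is impossible.

\begin{theorem}\label{T:level}
Let $m$ exceed an absolute constant. Let $\alpha\in[m^{-1/2},1)$ and $\tau\in[m^{-1/2},1]$, and let $\Lambda$ be an integer with $2\leq\Lambda\leq m^{1/12}$. There is a complete null distribution under which, with probability at least
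\[\min\left\{\frac12,\ \frac{(\alpha+\tau)\log m}{96\log\Lambda}\right\},\]
some set $S$ with $|S|\geq\Lambda$ has $\qsum(S)\leq|S|/\Lambda$. If $\tau\leq\alpha$, this also holds with $\qcv$ in place of $\qsum$.
\end{theorem}

The displayed quantity is therefore a lower bound for the error probability of any procedure with $\hat q\leq\kappa\,\qsum+1$ and $\kappa<\Lambda-1$. In particular, for untruncated statistics ($\tau=1$), no constant factor pays for a post-hoc choice of the sum test. Neither lower bound needs the full freedom of the envelope, since each uses one test for all sets $V$.

\section{Comparison of the families}\label{comparison}
By Proposition \ref{P:short}, one screened critical vector serves all subsets. Up to rounding, it loses at most a factor $1.58$ against the best sum test for each of them. There is no converse, because one sum test cannot serve all subsets. Moreover, no statistic that is fixed in advance can serve all data sets.

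\begin{prop}\label{P:single}
Let $\alpha\in(0,1)$, $\tau\in(0,1]$, $n\geq3$ and $m\geq n^3+n\lceil1/\tau\rceil$.
\begin{enumerate}
\item[(i)] There is a matrix satisfying Assumption \ref{A:trunc} with the following property. For every nondecreasing $f$, closed testing with the sum test $f$ has $q(S)\geq\lfloor\log n\rfloor\max\{1,q_1(S)\}$ for some $S$.
\item[(ii)] For every monotone statistic $F$ on $[0,\infty)^m$, there is a matrix satisfying Assumption \ref{A:trunc} on which $F$ does not reject $M$, while $q_1(S)\leq|S|/n$ for some nonempty $S$.
\end{enumerate}
\end{prop}

In case (ii) closed testing finds no discovery in any set. Both statements hold for every $\alpha$. By Theorem \ref{T:short}, the same comparisons therefore apply to the valid procedure $\hat q_1$, up to the factor $(1+\varepsilon)^2$.

\section{Discussion}
Closed testing lets the analyst choose the subset after seeing the data at no cost. We have shown that, for truncated statistics, the test can be chosen in the same way at a cost that is known. The level grows by a logarithmic factor, and the bound on the number of false discoveries grows by $1$, $4/3$ or $2$, according to the family. The comparison holds for each data set and each subset, so it needs no model for the signal and no loss function. Once this cost is accepted, no exponential search is needed.

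The results have limits. The competitors run at a smaller level than our procedure and on truncated statistics. Theorem \ref{T:level} shows that this cannot be avoided, but the difference is substantial. For example, with $m=168{,}211$, the number of voxels analysed by \citet{vfg}, and with $\varepsilon=1$, Theorem \ref{T:short} gives level $0.045$ for $\alpha=\tau=0.0005$. A test that is well chosen in advance can thus still be preferable. The constant in Theorem \ref{T:paired} is very large: that theorem identifies the optimal factor, but does not provide a practical calibration. Finally, the lower bounds use worst-case matrices, and we have not studied the procedures on real data. How much smaller the price is under the dependence found in imaging or genomics remains open.

\appendix

\section{Algorithmic implementation}\label{alg}
To compute $\hat q_1$, sort each row restricted to $U$, and select the $\omega$-th largest value at each rank $j_l$. This takes $O(mB\log m)$ operations and is done once. Each subset $S$ then requires $L$ counts, and hence $O(L|S|)$ operations.

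To compute $\hat q_2$, fix $k$ and a pair of rows. The three step functions in \eqref{cover} have $O(m)$ jumps in total. After merging the sorted lists, \eqref{cover} reduces to $O(m)$ linear inequalities in $\lambda$, which are checked in $O(m)$ operations. The graph of covering pairs is therefore built in $O(mB^2)$ operations. A maximum matching, found in time polynomial in $B$ \citep{edmonds}, tells whether there are $\omega$ disjoint pairs. A pair that covers $W_k$ also covers $W_{k-1}$, so bisection finds $q_2(S)$ in $O(\log m)$ such steps.

\section{Proofs}\label{proofs}
The proofs of Lemma \ref{L:screen} and Theorem \ref{T:paired} share some notation. Fix integers $1\leq K\leq|N|$ and $h\geq0$. For each row $a$, let $U_a=\{i\in N:t_i^a=0\}$, so that $U_1\subseteq U$. For each row $b$, let $A_b\subseteq N$ contain the positions of the $K$ largest entries of $t_N^b$, with ties broken arbitrarily. We say that $a$ \emph{hides} $b$ if $|A_b\setminus U_a|>h$. By Assumption \ref{A:trunc}, the columns in $A_b$ contain at most $K\tau B$ positive entries. Therefore
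\begin{equation}\label{hide}
\text{each row is hidden by at most }K\tau B/(h+1)\text{ rows.}
\end{equation}

\subsection*{Lemma \ref{L:count}}
\begin{proof}
By Assumption \ref{A:inv} and transitivity, $P(b\in D)$ does not depend on $b$. Hence $P(1\in D)=E|D|/B\leq p$.
\end{proof}

\subsection*{Lemma \ref{L:screen}}
\begin{proof}
We may assume $|N|\geq K$. Take $h=K-j$. Say that a row $b\neq a$ \emph{reaches} $a$ if $t^b_{U_a,(j)}\geq t^a_{N,(K)}$. Let $D$ be the set of rows that are reached by at most $u=\omega-1$ rows.

The event in the statement is $t^1_{N,(K)}>c_j$. On this event, at most $\omega-1$ rows $b\neq1$ have $t^b_{U,(j)}\geq t^1_{N,(K)}$. Since $U_1\subseteq U$, it follows that $1\in D$. By Lemma \ref{L:count}, it suffices to bound $n=|D|$.

List the rows of $D$ in nonincreasing order of $t^a_{N,(K)}$, and suppose that $b$ precedes $a$. If $a$ does not hide $b$, then $A_b\cap U_a$ has at least $j$ elements. On each of them row $b$ is at least $t^b_{N,(K)}\geq t^a_{N,(K)}$. So for each of these $n(n-1)/2$ pairs, $b$ reaches $a$ or $a$ hides $b$.

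By \eqref{hide}, each row is hidden by at most $v=\lfloor\tau'B\rfloor$ rows. Count the pairs of the first kind by their later row, and those of the second kind by their earlier row. If $n\geq\max(u,v)$, this gives
\[\frac{n(n-1)}2\leq\sum_{k=0}^{n-1}\min(u,k)+\sum_{k=0}^{n-1}\min(v,k)=n(u+v)-\frac{u(u+1)}2-\frac{v(v+1)}2 .\]
Equivalently, $(n-u-v-\frac12)^2\leq2uv+\frac14$. Hence
\[n\leq u+v+1+\sqrt{2uv}\leq B\big(\alpha+\tau'+\sqrt{2\alpha\tau'}\big).\]
The same bound is immediate if $n<\max(u,v)$.
\end{proof}

\subsection*{Proposition \ref{P:short}}
\begin{proof}
Let $K=q_1(S)$. The term $j=1$ shows that $K\leq|S|$, and we may assume $K\geq1$. Let $w_1\geq\cdots\geq w_K$ be the $K$ smallest observed statistics in $S$. By the definition of $q_1$, at least $K-j+1$ statistics in $S$ are at most $c_j$. Thus
\[w_j\leq c_j\qquad(j=1,\ldots,K).\]
For $k\leq K$, let $V_k=U\cup W_k$, where $W_k$ indexes the $k$ smallest observed statistics in $S$. Then $|V_k\cap S|\geq k$. The observed entries on $V_k$ are $w_{K-k+1},\ldots,w_K$, together with zeros. For each family we give a value of $k$ such that no test rejects $V_k$.

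\emph{Critical vectors.} Take $k=K$. For every $j$ we have $t^1_{V_k,(j)}\leq c_j$, and at least $\omega$ other rows have $t^b_{V_k,(j)}\geq t^b_{U,(j)}\geq c_j$. If row 1 crosses a critical vector at rank $j$, these rows cross it as well. If row 1 does not cross it, every row reaches the observed value $F=0$.

\emph{Sum tests.} Take $k=\lfloor(1-1/e)K\rfloor$. Subtracting a constant from $f$ does not change the test, so assume $f(0)=0$. Let $Q$ be the $\omega$-th largest of the sums $\sum_{i\in U}f(t_i^b)$, $b\geq2$. If $c_j>0$, at least $\omega$ rows have $j$ entries of at least $c_j$ in $U$. Hence $Q\geq jf(c_j)$, which also holds if $c_j=0$. It follows that
\[\sum_{i\in V_k}f(t_i)\leq\sum_{j=K-k+1}^Kf(c_j)\leq Q\sum_{j=K-k+1}^K\frac1j\leq Q\log\frac K{K-k}\leq Q .\]
Since $f\geq0$, at least $\omega$ other rows have a sum over $V_k$ of at least $Q$.

\emph{Monotone tests.} Take $k=\lceil K/2\rceil$, so that $K-k+1\geq k$. Row 1 has at most $k$ positive entries on $V_k$, and all are at most $c_{K-k+1}\leq c_k$. At least $\omega$ other rows have $t^b_{V_k,(k)}\geq c_k$. After sorting, each of these rows is coordinatewise at least as large as row 1. Therefore $F(t^b_{V_k})\geq F(t^1_{V_k})$ for every monotone statistic $F$.
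\end{proof}

\subsection*{Theorem \ref{T:short}}
\begin{proof}
Let $j$ attain the minimum in $q_1(S)$. If $j=1$, the term $l=1$ gives $\hat q_1(S)\leq q_1(S)$. Otherwise $j_{l-1}<j\leq j_l$ for some $l\leq L$. Then $c_{j_l}\leq c_j$ and
\[(1+\varepsilon)(j_l-1)\leq(1+\varepsilon)^2j_{l-1}\leq(1+\varepsilon)^2(j-1),\]
so $\hat q_1(S)\leq(1+\varepsilon)^2q_1(S)$.

Now put $K_l=j_l+\lfloor\varepsilon(j_l-1)\rfloor$. We have
\[\frac{K_l}{K_l-j_l+1}=1+\frac{j_l-1}{\lfloor\varepsilon(j_l-1)\rfloor+1}\leq1+\frac1\varepsilon .\]
Apply Lemma \ref{L:screen} to each pair $(j_l,K_l)$. Outside an event of probability at most $L(\alpha+\tau_\varepsilon+\sqrt{2\alpha\tau_\varepsilon})$, for every $l\leq L$ at most $K_l-1=\lfloor(1+\varepsilon)(j_l-1)\rfloor$ indices $i\in N$ have $t_i>c_{j_l}$. In that case $|S\cap N|\leq\hat q_1(S)$ for all $S$.
\end{proof}

\subsection*{Proposition \ref{P:paired}}
\begin{proof}
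We may assume $k=q_2(S)\geq1$. Let $V=U\cup W_k$, so that $n^1_V=n^1_{W_k}$ and $n_V^b\geq n_U^b$. Let $x_0=0$, and let $x_1<\cdots<x_p$ be the distinct positive entries of the matrix. For any $f$ and any row $b$,
\[\sum_{i\in V}f(t_i^b)=|V|f(0)+\sum_{s=0}^{p-1}\big(f(x_{s+1})-f(x_s)\big)\,n_V^b(x_s).\]
If $f$ is nondecreasing, the coefficients of the counts are nonnegative. By \eqref{cover}, at least one row in each covering pair then has a sum at least as large as that of row 1. The $\omega$ disjoint pairs give $\omega$ such rows. So no sum test rejects $V$, and $|V\cap S|\geq k$.
\end{proof}

\subsection*{Lemma \ref{L:triple}}
\begin{proof}
For indices $a<b$, define their type as
\[\Gamma(a,b)=\{(G_a(x),G_b(x)):x\geq0\}\subseteq\{0,\ldots,r\}^2 .\]
Since both functions are nonincreasing, any two points of a type are comparable coordinatewise. To each index $a$ attach the set of types $\{\Gamma(b,a):b<a\}$. There are at most $R(r)$ such sets, so two indices $a<b'$ have the same one. The type $\Gamma(a,b')$ belongs to the set of $b'$, and hence to that of $a$. We have found $b<a<b'$ with $\Gamma(b,a)=\Gamma(a,b')$. Call this type $\Gamma$.

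For every $x$, both $(G_b(x),G_a(x))$ and $(G_a(x),G_{b'}(x))$ belong to $\Gamma$. These points are comparable, so
\begin{equation}\label{either}
G_b(x)\geq G_a(x)\qquad\text{or}\qquad G_{b'}(x)\geq G_a(x).
\end{equation}
Let $\delta=\max_{(u,v)\in\Gamma}(v-u)_+$ and $\delta'=\max_{(u,v)\in\Gamma}(u-v)_+$. Then $G_b\geq G_a-\delta$ and $G_{b'}\geq G_a-\delta'$. If $\delta=0$ or $\delta'=0$, we are done with $\lambda=1$ or $\lambda=0$, respectively.

Otherwise, let the two maxima be attained at $(u,v)$ and $(u',v')$. Then $\delta+\delta'=(v-v')+(u'-u)$. By comparability one of these two terms is at most zero, and so $\delta+\delta'\leq r$. Take $\lambda=\delta'/(\delta+\delta')$. By \eqref{either},
\[G_a-\lambda G_b-(1-\lambda)G_{b'}\leq\max\{\lambda\delta,(1-\lambda)\delta'\}=\frac{\delta\delta'}{\delta+\delta'}\leq\frac{\delta+\delta'}4\leq\frac r4 .\qedhere\]
\end{proof}

\subsection*{Theorem \ref{T:paired}}
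\begin{proof}
Write $R=R(\lfloor1/\varepsilon\rfloor)$. Fix an integer $K\geq1$, and put $h=\lfloor\varepsilon K\rfloor$ and $k=\lfloor3K/4\rfloor-2h$. We first show that
\begin{equation}\label{onescale}
P\big(\text{some }S\text{ has }|S\cap N|\geq K\text{ and }q_2(S)<k\big)\leq R\,(4\alpha+2\tau/\varepsilon).
\end{equation}
We may assume $|N|\geq K$ and $k\geq1$.

\emph{Reduction to the true hypotheses.} Let $g_a(x)=\min\{n_N^a(x),K\}$. Let $D$ be the set of rows $a$ for which there is a set $C_a$ of at most $2\omega-2$ rows with the following property: there are no distinct rows $b,b'\notin C_a\cup\{a\}$ and $\lambda\in[0,1]$ such that
\begin{equation}\label{nullcover}
\lambda\,n^b_{U_a}(x)+(1-\lambda)\,n^{b'}_{U_a}(x)\geq g_a(x)-(K-k)\qquad\text{for all }x\geq0 .
\end{equation}
Suppose that $|S\cap N|\geq K$ and $q_2(S)<k$. A maximal collection of disjoint pairs covering $W_k$ has at most $\omega-1$ pairs. Let $C_1$ consist of their rows. No pair outside $C_1\cup\{1\}$ covers $W_k$. At least $K-g_1(x)$ elements of $S\cap N$ have $t_i\leq x$, and so
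\[n^1_{W_k}(x)=\big(k-|\{i\in S:t_i\leq x\}|\big)_+\leq\big(g_1(x)-(K-k)\big)_+ .\]
Since $U_1\subseteq U$ and counts are nonnegative, \eqref{nullcover} with $a=1$ implies \eqref{cover}. Hence $1\in D$. By Lemma \ref{L:count}, it suffices to bound $|D|$.

\emph{The size of $D$.} Join two distinct rows $a,b\in D$ by an edge if $b\in C_a$, if $a\in C_b$, or if one hides the other. Since $h+1>\varepsilon K$, it follows from \eqref{hide} that there are at most $|D|(2\omega-2+\tau B/\varepsilon)$ edges. Tur\'an's theorem states that a graph with $n$ vertices and average degree $\bar d$ has an independent set of size at least $n/(1+\bar d)$ \citep{as}. So there is an independent set $I\subseteq D$ with
\[|D|\leq|I|\,(4\omega+2\tau B/\varepsilon).\]

Suppose that $|I|>R$. Apply Lemma \ref{L:triple} to the functions $G_a=\lfloor g_a/(h+1)\rfloor$, $a\in I$, with $r=\lfloor K/(h+1)\rfloor\leq\lfloor1/\varepsilon\rfloor$. We obtain distinct $a,b,b'\in I$ and $\lambda\in[0,1]$ with
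\[\lambda g_b+(1-\lambda)g_{b'}\geq(h+1)(G_a-r/4)\geq g_a-h-K/4 .\]
Exactly $g_b(x)$ entries of row $b$ in $A_b$ exceed $x$, and $a$ does not hide $b$. Hence $n^b_{U_a}\geq g_b-h$, and the same holds for $b'$. Since $K-k\geq K/4+2h$, inequality \eqref{nullcover} follows. But $b,b'\notin C_a$, because $I$ is independent, and this contradicts the choice of $C_a$. Therefore $|I|\leq R$, which proves \eqref{onescale}.

\emph{All sizes.} Apply \eqref{onescale} with $K=j_1,\ldots,j_L$, and suppose that none of the $L$ events occurs. Let $K'=|S\cap N|\geq1$. By \eqref{grid}, one of these values $K$ satisfies $K\leq K'\leq K+h$. Then $q_2(S)\geq(3K-3)/4-2h$, and so
\[K'\leq\tfrac43\,q_2(S)+1+\tfrac{11}3h .\]
If $h=0$, this gives $K'\leq\hat q_2(S)$. If $h\geq1$, then $1+\frac{11}3h\leq5h\leq5\varepsilon K'$, and again $K'\leq\hat q_2(S)$.
\end{proof}

\subsection*{Theorem \ref{T:main}}
\begin{proof}
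Choose $\varepsilon'\in(0,1/5)$ such that $(1+\varepsilon')^2\leq1+\varepsilon/2$ and $4/\{3(1-5\varepsilon')\}\leq4/3+\varepsilon$. Let $\hat q=\min(\hat q_1,\hat q_2)$, both computed with $\varepsilon'$. Part (i) follows from Propositions \ref{P:short} and \ref{P:paired} and the first claim of Theorem \ref{T:short}. For (ii), add the levels in Theorems \ref{T:short} and \ref{T:paired}, and use \eqref{grid} and $\sqrt{2xy}\leq x+y$. Part (iii) is shown in Appendix \ref{alg}.
\end{proof}

\subsection*{Theorem \ref{T:factor}}
In this proof and the next we construct a fixed matrix that satisfies Assumption \ref{A:trunc}, and apply a uniformly random cyclic shift to its rows. The result is a complete null distribution, under which each row is observed with probability $1/B$. Entries that are not specified are zero.

\begin{proof}
Let $g=\lceil1/\tau\rceil$, and let $B\geq1/\alpha$ be a multiple of $g$. Take $g$ disjoint groups of $K$ columns, and assign $B/g\leq\tau B$ rows to each group. On its group, row $a$ has $K/2$ entries equal to $y_a=B+1-a$ and $K/2$ entries equal to $z_a=B+a$.

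Suppose that row $a$ is observed, and let $S$ be its group. A row $b>a$ has $K/2$ entries above $z_a$, and all its other entries are below $y_a$. A row $b<a$ has $K$ positive entries, all strictly between $y_a$ and $z_a$.

For $f(x)=\one\{x\geq y_a\}+\one\{x\geq z_a\}$, every other row has sum at most $K$ over any $V$. If $|V\cap S|>3K/4$, the observed sum is at least $2|V\cap S|-K/2>K$, and $V$ is rejected. Hence $\qsum(S)\leq3K/4$.

Let $F$ be the indicator that more than $K/2$ entries are at least $y_a$ and some entry is at least $z_a$. It vanishes on every other row, for any $V$. It equals one on the observed row if $|V\cap S|>K/2$. Hence $\qmon(S)\leq K/2$.
\end{proof}

\subsection*{Theorem \ref{T:level}}
\begin{proof}
Let $J_0=\lfloor\log m/(12\log\Lambda)\rfloor\geq1$. Then $J_0\geq\log m/(24\log\Lambda)$ and $(4\Lambda)^{J_0}\leq m^{1/4}$. In both cases below we choose integers $n\leq B$ with $n/B\geq\max(\alpha,\tau)/2$. The matrix has $n$ rows of each type $l=1,\ldots,J$, where $J=\min\{J_0,\lfloor B/n\rfloor\}$, and its remaining rows are zero. A nonzero row is observed with probability $Jn/B$, which is at least the probability in the statement. It remains to find a set $S$ for every nonzero row.

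\emph{Case $\tau\leq\alpha$.} Take $B\geq1/\tau$ and $n=\omega$, and let $g=\lceil\omega/\lfloor\tau B\rfloor\rceil\leq3\sqrt m$. Give type $l$ its own $g$ groups of $\Lambda^l$ columns, and assign at most $\lfloor\tau B\rfloor$ of its rows to each group. This uses at most $6m^{3/4}\leq m$ columns. A row of type $l$ equals $J+1-l$ on its group.

Suppose that a row of type $l$ is observed, and let $S$ be its group. Only the $\omega$ rows of type $l$ have more than $\Lambda^{l-1}$ entries above $J-l$. The corresponding critical vector rejects every $V$ with $|V\cap S|>\Lambda^{l-1}$. Hence $\qsum(S)\leq\qcv(S)\leq|S|/\Lambda$.

\emph{Case $\tau>\alpha$.} Let $m_l=4\lceil\sqrt m\rceil(4\Lambda)^l$ for $l\geq0$. Give type $l$ its own block $M_l$ of $m_l$ columns. This uses at most $16m^{3/4}\leq m$ columns. Let $n\geq2\sqrt m$ be a multiple of all the numbers $\binom{m_l}{m_l/4}$, $l\leq J_0$, and let $B=\lceil n/\tau\rceil$. Index the rows of type $l$ by $a=1,\ldots,n$. Assign to them subsets $E_a\subset M_l$ of size $m_l/4$, using every such subset equally often. On its block, row $a$ equals
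\[z_a=2n(J-l)+2n+1-a\ \text{ on }E_a,\qquad y_a=2n(J-l)+a\ \text{ on }M_l\setminus E_a .\]
Each column has at most $n\leq\tau B$ positive entries.

Suppose that row $a$ of type $l$ is observed. Let $S=E_a$, so that $|S|=\Lambda m_{l-1}$, and let $f(x)=\one\{x\geq y_a\}+\one\{x\geq z_a\}$. Take any $V$ with $|V\cap S|>m_{l-1}$, and write $v=|V\cap M_l|>\sqrt m$. The observed sum is $v+|V\cap S|$, which exceeds both $v$ and $2m_{l-1}$. The other rows have the following sums over $V$:
\begin{itemize}
\item zero, for zero rows and rows of a larger type;
\item at most $2m_{l-1}$, for rows of a smaller type;
\item $v$, for rows $b>a$ of type $l$;
\item $2|V\cap E_b|$, for rows $b<a$ of type $l$.
\end{itemize}
So another row can reach the observed sum only if it has type $l$ and $|V\cap E_b|>v/2$. For uniformly random $b$, the variable $|V\cap E_b|$ is hypergeometric, with $v$ draws and success fraction $1/4$. The inequality of \citet{hoeffding} for sampling without replacement gives $P(|V\cap E_b|\geq v/2)\leq e^{-v/8}$. Hence at most $1+ne^{-\sqrt m/8}$ rows reach the observed sum. For large $m$ this is at most $B/\sqrt m\leq\alpha B$. Thus $V$ is rejected, and $\qsum(S)\leq m_{l-1}=|S|/\Lambda$.
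\end{proof}

\subsection*{Proposition \ref{P:single}}
\begin{proof}
Let $g=\lceil1/\tau\rceil$, and let $B\geq1/\alpha$ be a multiple of $g$. Reserve $g$ groups of $n$ columns, and assign rows $2,\ldots,B$ to them, at most $B/g$ to each group. These rows are zero outside their group, and row 1 is zero on all reserved columns. Then Assumption \ref{A:trunc} holds.

(i) Each row $b\geq2$ has the entries $1,1/2,\ldots,1/n$ on its group. Row 1 equals $1/j$ on $S_j$, where $S_1,\ldots,S_n$ are disjoint sets of $n^2$ unreserved columns, and is zero elsewhere. Since $c_{j+1}<1/j$, we have $q_1(S_j)\leq j$.

Given $f$, assume $f(0)=0$. Let $Q=\sum_{j\leq n}f(1/j)$ and $H=\sum_{j\leq n}1/j$, so that $\log n\leq H\leq n$. Some $j$ satisfies $f(1/j)\leq Q/(jH)$, since otherwise summing over $j$ would give $Q>Q$. Let $V$ consist of $U$ and $\lfloor jH\rfloor$ elements of $S_j$. Its observed sum is at most $Q$, and every other row sums to $Q$. So $V$ is not rejected, and $q(S_j)\geq j\lfloor\log n\rfloor$.

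(ii) Consider two vectors in $[0,\infty)^m$. The first has one entry equal to $2$, the second has $n$ entries equal to $1$, and their other entries are zero. Let row 1 be a rearrangement of the vector with the smaller value of $F$, or of either one in case of a tie. Let all other rows be rearrangements of the other vector. Then $F$ does not reject $M$. Let $S$ be the support of row 1. If $|S|=1$, then $c_1=1$ and $q_1(S)=0$. If $|S|=n$, then $c_2=0$ and $q_1(S)\leq1$.
\end{proof}

\end{document}
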